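\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Cl}{Claim}[Thm]
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}
\renewcommand\labelenumi{(\roman{enumi})}

\newcommand\op[1]{\mathsf{#1}}
\newcommand\X{\op X}
\newcommand\Y{\op Y}
\newcommand\F{\op F}
\newcommand\G{\op G}
\newcommand\N{\op N}
\newcommand\U{\mathbin{\op U}}
\newcommand\Si{\mathbin{\op S}}
\newcommand\PLTL{\mathbf{PLTL}}
\newcommand\EXPSPACE{\mathrm{EXPSPACE}}
\newcommand\cl[1]{\langle#1\rangle}
\newcommand\fo{\vartriangleright}
\newcommand\eq{\leftrightarrow}
\DeclareMathOperator\val{val}

\title{Unification with parameters in temporal logic with past}
\author{Claude}
\date{Autonomous unpublished manuscript}

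\begin{document}
\maketitle

\begin{abstract}
We prove that unifiability and admissibility with parameters are decidable in linear temporal logic with past
operators. Both problems are $\EXPSPACE$-complete, and hardness needs only one parameter and one variable.

We also classify the problem in which each variable may use only a prescribed set of parameters. It is decidable when
these sets form a chain, and undecidable as soon as two incomparable sets are allowed.

The upper bounds rest on a theorem about words: for any alternating sequence of input and output tracks, it is
decidable whether an $\omega$-regular specification has first-order definable Skolem functions.
\end{abstract}

\section{Introduction}

Divide the atoms of a formula into variables and parameters. The formula is \emph{unifiable} in a logic if some
substitution for the variables, leaving the parameters alone, turns it into a theorem. This is the problem of solving
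equations with constants in a free algebra, and it is the basic case of recognizing admissible rules. In temporal logic
it has a concrete reading. Parameters are input signals, variables are output signals, and we ask whether outputs
meeting a specification can be written down as temporal formulas in the inputs.

The problem is well understood for the standard transitive modal logics, where Rybakov~\cite{ryb-book} proved
decidability and Je\v r\'abek~\cite{j1,j2} determined the complexity. Elsewhere it can be undecidable. Wolter and
Zakharyaschev~\cite{wz} showed this for $\mathbf K$ and $\mathbf{K4}$ with the universal modality, and
Pawlowski~\cite{paw} recently did so for $\mathbf K$ itself.

Less is known about linear time. Without parameters, admissibility in $\mathbf{LTL}$ is decidable~\cite{ryb-ltl} and
unification is unitary~\cite{br}. With parameters and ``next'' as the only modality, van Gool and Marti~\cite{gm}
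reduced unifiability to a question about de Bruijn graphs; its decidability was later announced in joint work with
Sweering. To our knowledge, decidability with parameters was open for every temporal language containing both ``next''
and ``until''. We settle it for $\PLTL$, the logic of $\omega$ with future and past operators.

Our approach has a parallel in the treatment of parameters in~\cite{j2}, which may be described as a game in which an opponent
builds a frame and chooses the values of parameters, while we reply with the values of variables. Parameters thus act
as universal quantifiers and variables as existential ones. The opponent's clusters are \emph{tight}: they have one
point for each valuation of parameters that they realize, so we cannot give different replies at points that no formula
distinguishes. For logics of width one, this game decides unifiability \cite[Thm.~4.3]{j2}. The same moves give lower
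bounds. A cluster can carry a large table into which the variables point \cite[Thm.~5.6]{j2}, and the prongs of a fork
carry two copies of a table of our replies, which can be forced to agree \cite[Thm.~5.3]{j2}.

We carry these two lower-bound constructions over to time. In our upper bounds, the analogue of a tight cluster is a long repetition $u^n$: a fixed formula cannot
distinguish the middle copies of~$u$, so we must give them all the same reply. The new difficulty is that repetitions
occur inside finite stretches of time, and can be nested. For example, consider
\[p\land\F\neg p\to(x\eq\neg\X x).\]
Whenever the parameter $p$ is ultimately periodic, there is a solution $x$ with the same period. Still, there is no
unifier, because $x$ has to alternate along arbitrarily long finite blocks of~$p$.

We handle nested repetitions algebraically, with tools from the theory of first-order separation of regular languages.
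The innermost of our three loop operations is due to Henckell~\cite{hen}. The induction in Claim~\ref{cl:cover} follows
Wilke~\cite{wil} and Place and Zeitoun~\cite{pz}, in a form close to that of Colcombet, van Gool and Morvan~\cite{cgm}.
These works recognize or separate languages. What we add is a pair of operations for the existential and universal
moves of the game, and a proof that they capture definable choice exactly.

Two limits should be stated. We do not settle unifiability with parameters for $\mathbf{LTL}$ without past operators.
Also, our Skolem functions are defined explicitly, position by position. This is stronger than definability of the
graph, which is the notion of uniformization studied in~\cite{lms}.

\subsection{Overview of results}

\begin{table}
\centering
\renewcommand\arraystretch{1.2}
\begin{tabular}{|l||l|c|c|}
\hline
parameters available to the variables&unifiability&upper bound&lower bound\\
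\hline\hline
all&$\EXPSPACE$-complete&Thm.~\ref{thm:ub}&Thm.~\ref{thm:lb}\\
sets forming a chain&decidable&Thm.~\ref{thm:chain}&\\
two incomparable sets&undecidable&&Thm.~\ref{thm:fork}\\
\hline
\end{tabular}
\caption{Unifiability with parameters in $\PLTL$.}\label{tab}
\end{table}

Table~\ref{tab} summarizes the results on unifiability. Admissibility has the complexity given in its first row
(Corollary~\ref{cor:compl}), and the second row implies decidability of the positive theory of $\PLTL$
(Corollary~\ref{cor:pos}).

Section~\ref{sec:prelim} fixes notation and lists the standard facts that we use. Section~\ref{sec:sel} proves the main
structural result, a finite criterion for the existence of definable Skolem functions (Theorem~\ref{thm:crit}). It does
not mention temporal logic. We derive the upper bounds from it in Section~\ref{sec:ub}, prove the lower bounds in
Section~\ref{sec:lb}, and discuss what remains open in Section~\ref{sec:concl}.

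\section{Preliminaries}\label{sec:prelim}

Formulas are built from variables and parameters using Boolean connectives and the operators $\X$ (next), $\Y$
(previous), $\U$ (until) and $\Si$ (since). A model assigns a valuation of atoms to each position $i\in\omega$. Until
and since are non-strict, and $\Y\alpha$ is false at~$0$. We put $\F\alpha=\top\U\alpha$ and
$\op P\alpha=\top\Si\alpha$, with duals $\G$ and~$\op H$. A formula is \emph{valid} if it holds at all positions of all
models. Validity is decidable in polynomial space~\cite{sc}.

Substitutions fix all parameters. A \emph{unifier} of $\varphi$ is a substitution $\sigma$ such that $\sigma(\varphi)$
is valid. For finite $\Gamma$ and $\Delta$, the rule $\Gamma/\Delta$ is \emph{admissible} if every unifier of
$\bigwedge\Gamma$ unifies a member of~$\Delta$.

A \emph{restriction} assigns a finite set $D(x)$ of parameters to each variable $x$ of~$\varphi$. A substitution
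\emph{respects} it if $\sigma(x)$ contains no parameters outside~$D(x)$. Replacing atoms with $\bot$ preserves
validity. Thus, when looking for a unifier of~$\varphi$, we may assume that the only atoms in $\sigma(x)$ are parameters
of~$\varphi$.

Admissibility reduces to unifiability by the usual argument for discriminator varieties~\cite{bur}.

\begin{Lem}\label{lem:adm}
Let $\gamma=\bigwedge\Gamma$ and $\gamma^*=\G\gamma\land\op H\gamma$. Then $\Gamma/\Delta$ is admissible iff $\gamma$ is
not unifiable or $\gamma^*\to\delta$ is valid for some $\delta\in\Delta$.
\end{Lem}
\begin{proof}
The right-to-left implication is clear. Conversely, let $\sigma$ unify~$\gamma$, and put
$\tau(x)=(\gamma^*\land x)\lor(\neg\gamma^*\land\sigma(x))$. In models where $\gamma$ holds everywhere, $\tau$ acts as
the identity. In all other models it acts as~$\sigma$. Hence $\tau$ unifies~$\gamma$, and if it unifies~$\delta$, then
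$\gamma^*\to\delta$ is valid.
\end{proof}

\subsection{First-order logic on words}

Alphabets are finite and nonempty. A set of finite or infinite words is \emph{definable} if it is defined by a
first-order sentence using $<$ and predicates for letters. A \emph{labelling} is a length-preserving map $f$ from words
over one alphabet to words over another, such that for each output letter~$b$ some first-order formula defines the
positions at which $f(w)$ has~$b$. Thus, labellings are definable by convention. We identify a tuple of words of equal
length with a word over the product alphabet.

\begin{Fact}[Kamp~\cite{kamp}]\label{f:kamp}
Over infinite words, temporal formulas and first-order formulas with one free variable can be effectively translated
into each other.
\end{Fact}

The \emph{$r$-type} of a word is its theory of quantifier rank~$r$. The next two facts can be found in~\cite{pp,thomas}.

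\begin{Fact}\label{f:types}
Fix an alphabet and $r\ge1$. There are finitely many $r$-types, and the type of a finite or infinite product of words is
determined by the types of its factors. Types of finite words satisfy $e^n=e^{n+1}$ for $n\ge2^r$. The truth of a formula
of rank at most $r$ at a position depends only on the letter at that position and the $r$-types of the words before and
after it.
\end{Fact}

A morphism $h\colon C^+\to M$ to a finite semigroup \emph{saturates} $R\subseteq C^\omega$ if membership of
$u_0u_1\cdots$ in $R$ depends only on the sequence $h(u_0),h(u_1),\dots$.

\begin{Fact}[B\"uchi]\label{f:buchi}
A morphism saturating a given $\omega$-regular language can be computed. Inclusion of $\omega$-regular languages is
decidable.
\end{Fact}

\section{Definable selectors}\label{sec:sel}

\begin{Def}
Let $R$ be a set of infinite words over $A_1\times B_1\times\dots\times A_k\times B_k$. A \emph{selector} for $R$
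consists of labellings $f_j\colon(A_1\times\dots\times A_j)^\omega\to B_j^\omega$, $1\le j\le k$, such that
\[\bigl(a_1,f_1(a_1),a_2,f_2(a_1,a_2),\dots,a_k,f_k(a_1,\dots,a_k)\bigr)\in R\]
for all $a_1\in A_1^\omega,\dots,a_k\in A_k^\omega$.
\end{Def}

Fix $R$ and a morphism $h$ into $M$ that saturates it. We add the tracks one at a time, putting $C_1=A_1$,
$C_{2j}=C_{2j-1}\times B_j$ and $C_{2j+1}=C_{2j}\times A_{j+1}$. We call $1,\dots,2k$ \emph{stages}. Odd stages are
\emph{existential}, as the next track is ours to choose. Stage $2k$ is \emph{final}, and the other even stages are
\emph{universal}.

Each stage $i$ has a finite semigroup $S_i$ of \emph{values}. The elements of $S_{2k}$ are the nonempty subsets of~$M$.
For $i<2k$, the elements of $S_i$ are the nonempty subsets of~$S_{i+1}$. Sets are multiplied elementwise. The values of
letters are
\[\mu_{2k}(c)=\{h(c)\},\qquad\mu_i(c)=\{\mu_{i+1}(c'):c'\in C_{i+1}\text{ extends }c\}.\]
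Informally, a final value lists the results that may occur on a stretch of input. An existential value lists the options
open to us, and a universal value lists those open to the opponent.

Choose $\pi\ge1$ such that $s^\pi$ is idempotent for every value~$s$. Then $s^{n+\pi}=s^n$ for $n\ge\pi$.

\begin{Def}\label{def:alg}
By downward induction on the stage, we define a relation $\le$, a \emph{loop} operation $s\mapsto s^\sharp$, and
\emph{good} pairs of values. We write $\cl V$ for the closure of a set $V$ of values under products and loops.
\begin{itemize}
\item At the final stage, $s\le t$ iff $s\supseteq t$, and
\[s^\sharp=\bigcup_{n\ge\pi}s^n.\]
A pair $(s,t)$ is good if $h^{-1}(s)\,h^{-1}(t)^\omega\subseteq R$.
\item At an existential stage, $s\le t$ iff $\forall x\in s\,\exists y\in t\;x\le y$, and
\[s^\sharp=s^\pi\,\{x^\sharp:x\in s\}\,s^\pi.\]
A pair $(s,t)$ is good if $(x,y)$ is good for some $x\in st^\pi$ and $y\in t$.
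\item At a universal stage, $s\le t$ iff $\forall y\in t\,\exists x\in s\;x\le y$, and
\[s^\sharp=s^\pi\,\cl s\,s^\pi.\]
A pair $(s,t)$ is good if $(xy,z)$ is good for all $x\in s$ and $y,z\in\cl t$.
\end{itemize}
\end{Def}

Smaller values are worse for us. The existential loop expresses tightness: away from the ends of a long repetition, we
must repeat a single option~$x$. None of these notions changes if $\pi$ is replaced with a multiple.

\begin{Lem}\label{lem:alg}
At each stage, $\le$ is a preorder compatible with multiplication. Moreover, $ss^\sharp=s^\sharp s=s^\sharp$, and
$s^\sharp\le s^n$ for all $n\ge\pi$.
\end{Lem}
\begin{proof}
We use downward induction. The assertion about $\le$ is immediate, and the final stage follows from $s^{2\pi}=s^\pi$.

At the other stages, $s^\sharp=s^\pi ls^\pi$. In the existential case $l\subseteq sl$, because $x^\sharp=xx^\sharp$. In
the universal case $l\supseteq sl$. Either way, $s^\pi l,s^{\pi+1}l,\dots,s^{2\pi}l$ is a monotone chain with equal ends.
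Thus $ss^\sharp=s^\sharp$, and symmetrically $s^\sharp s=s^\sharp$.

Let $n\ge\pi$. In the existential case, each element $yx^\sharp z$ of $s^\sharp$ is below $yx^nz\in s^{n+2\pi}=s^n$. In
the universal case, $s^n=s^\pi s^ns^\pi\subseteq s^\sharp$.
\end{proof}

\begin{Thm}\label{thm:crit}
$R$ has a selector if and only if $(s,t)$ is good for all $s,t\in\cl{\mu_1[A_1]}$.
\end{Thm}

The two implications are proved in the next two subsections. All objects in the criterion are finite and, by
Fact~\ref{f:buchi}, computable.

\begin{Cor}\label{cor:dec}
It is decidable whether a given $\omega$-regular relation has a selector.\qed
\end{Cor}

\begin{Exm}
Let $k=1$ and $B_1=\{0,1\}$. Suppose that $R$ requires the first output bit to be $1$ on inputs from~$L_1$ and $0$ on
inputs from~$L_0$. Then $R$ has a selector iff a definable language separates $L_1$ from~$L_0$. Thus,
Corollary~\ref{cor:dec} extends the decidability of first-order separation~\cite{hen,pz}.
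\end{Exm}

\subsection{Sufficiency}

Let $K$ be a definable set of words over~$C_i$. At a universal stage, $\tilde K$ denotes the set of all words over
$C_{i+1}$ whose projection is in~$K$. At an existential stage, the \emph{graph} over $K$ of a labelling $f$ is
$\{(u,f(u)):u\in K\}$, a set of words over~$C_{i+1}$. Both sets are definable.

\begin{Def}
We define when a definable $K\subseteq C_i^+$ \emph{attains} $s\in S_i$, and when a definable $L\subseteq C_i^\omega$ is
\emph{won}.
\begin{itemize}
\item At the final stage, $K$ attains $s$ if $h[K]\subseteq s$, and $L$ is won if $L\subseteq R$.
\item At an existential stage, $K$ attains $s$ if for each $x\in s$, some labelling has a graph over $K$ that
attains~$x$. The set $L$ is won if some labelling has a won graph over~$L$.
\item At a universal stage, $K$ attains $s$ if $\tilde K$ is a finite union of definable sets, each attaining an element
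of~$s$. The set $L$ is won if $\tilde L$ is won.
\end{itemize}
\end{Def}

By downward induction, $\{c\}$ attains $\mu_i(c)$ for each $c\in C_i$. If $A_1^\omega$ is won, we obtain a selector by
composing the labellings supplied by the definition.

A \emph{code} is a definable set $K$ of nonempty finite words for which some formula defines the initial positions of the
factors in every finite or infinite product of words from~$K$. If $K$ is a code, then $K^+$, $K^\omega$ and
$K^{\ge n}=\bigcup_{m\ge n}K^m$ are definable. The alphabet is a code. Definable subsets of a code~$K$ are codes, and so
are $\tilde K$ and graphs over~$K$.

If a code is partitioned into definable sets $K'$ and~$K''$, then $K'^+K''^+$ is a code. Its factors begin at those
factors from $K'$ that come first or follow a factor from~$K''$.

\begin{Lem}\label{lem:suff}
For each stage $i$ there is $n_i\ge1$ such that the following hold for definable sets.
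\begin{enumerate}
\item The sets attaining a given value are closed under subsets and finite unions, and so are the won sets. A set
attaining $s$ attains every $t\le s$.
\item If $K$ attains $s$ and $K'$ attains~$t$, then $KK'$ attains~$st$.
\item If a code $K$ attains~$s$, then $K^{\ge n_i}$ attains~$s^\sharp$.
\item If $K$ attains~$s$, a code $K'$ attains~$t$, and $(s,t)$ is good, then $KK'^\omega$ is won.
\item Let a code $K$ be the union of sets $K_1,\dots,K_m$ attaining $s_1,\dots,s_m$, and put $S=\cl{s_1,\dots,s_m}$. Then
$K^+$ is a finite union of sets attaining elements of~$S$. Moreover, $K^\omega$ is a finite union of sets $LL'^\omega$,
where $L$ and the code $L'$ attain elements of~$S$.
\end{enumerate}
\end{Lem}
\begin{proof}
We first reduce the last item to the others.

\begin{Cl}\label{cl:cover}
At any stage, {\upshape(i)--(iii)} imply {\upshape(v)}.
\end{Cl}
\begin{proof}
We use lexicographic induction on $(|S|,m)$. By (i), we may assume that the $K_j$ are disjoint.

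Suppose first that some $z\in S$ satisfies $z\le s_j$ for all~$j$. Then $K$ attains~$z$ by (i). The sets $K^n$ for
$1\le n<n_i$ attain~$z^n$, the set $K^{\ge n_i}$ attains~$z^\sharp$, and $K^\omega=KK^\omega$. This proves (v).

Such a $z$ exists if $m=1$. It also exists if $s_jS=S=Ss_j$ for all~$j$. Indeed, multiplication by $s_j$ on either side
then permutes~$S$, so the idempotent $s_j^\pi$ is an identity element of~$S$. Lemma~\ref{lem:alg} gives
\[z:=s_1^\sharp\cdots s_m^\sharp\le s_1^\pi\cdots s_j^{\pi+1}\cdots s_m^\pi=s_j.\]

We may therefore assume that $m\ge2$ and, after renumbering, that $s_1S\subsetneq S$ or $Ss_1\subsetneq S$. Put
$K'=K\setminus K_1$. The induction hypothesis applies to $K_1$ and to~$K'$, since they have fewer pieces and their values
generate subsets of~$S$.

If $s_1S\subsetneq S$, consider the code $J=K_1^+K'^+$. By (ii), it is a finite union of sets attaining values $xy$ with
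$x\in\cl{s_1}$ and $y\in S$. The identity $t^\sharp=tt^\sharp$ shows that $\cl{s_1}\subseteq\{s_1\}\cup s_1S$ and that
$s_1S$ is closed under products and loops. Hence the values $xy$ generate a subset of~$s_1S$, and the induction hypothesis
applies to~$J$. We have
\[K^*=K'^*J^*K_1^*,\qquad K^\omega=K^+K_1^\omega\cup K^+K'^\omega\cup K^+J^\omega.\]
By (ii), the first equality gives the assertion about~$K^+$, and the second then gives the assertion about~$K^\omega$.

If $Ss_1\subsetneq S$, the same argument works with $J=K'^+K_1^+$ and $K^*=K_1^*J^*K'^*$.
\end{proof}

We now prove (i)--(iv) by downward induction. At the final stage they follow from the definitions, with $n_{2k}=\pi$. Let
$i<2k$, and assume all five items at stage $i+1$.

\emph{Existential stage.} For $x\in s$, let $f_x$ be a labelling whose graph $G_x$ over $K$ attains~$x$. For $y\in t$,
choose $f'_y$ and $G'_y$ in the same way for~$K'$.

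In (i), labellings for a union are defined by cases; the other assertions are immediate. For (ii), cut a word at the first
point where the prefix is in $K$ and the suffix is in~$K'$, and label the parts by $f_x$ and~$f'_y$. The resulting graph
is contained in $G_xG'_y$, so it attains~$xy$.

For (iii), put $n_i=n_{i+1}+2\pi$. An element of $s^\sharp$ has the form $y_1\cdots y_\pi x^\sharp z_1\cdots z_\pi$ with
$x,y_l,z_l\in s$. Label the first $\pi$ factors of a word in $K^{\ge n_i}$ by the maps~$f_{y_l}$, the last $\pi$ factors
by the maps~$f_{z_l}$, and all remaining factors by~$f_x$. This is definable because $K$ is a code. The graph is contained
in
\[G_{y_1}\cdots G_{y_\pi}\,G_x^{\ge n_{i+1}}\,G_{z_1}\cdots G_{z_\pi},\]
which attains the required element by (ii) and (iii) at stage $i+1$.

For (iv), choose a good pair $(x,y)$ with $x\in st^\pi$ and $y\in t$. By (ii), some labelling has a graph $G$ over
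$KK'^\pi$ that attains~$x$. Cut a word of $KK'^\omega$ at the first point where the prefix is in $KK'^\pi$ and the suffix
is in~$K'^\omega$. Use this labelling on the prefix, and $f'_y$ on each factor of the suffix. The graph is contained in
$G(G'_y)^\omega$, which is won.

\emph{Universal stage.} The operation $K\mapsto\tilde K$ preserves inclusion and commutes with unions and products. This
gives (i) and (ii).

For (iii), put $n_i=2\pi+1$. The extension of $K^{\ge n_i}$ is $\tilde K^\pi\tilde K^+\tilde K^\pi$. By (v) and (ii) at
stage $i+1$, it is a finite union of sets attaining elements of $s^\pi\cl ss^\pi$.

For (iv), the same items show that $\tilde K(\tilde K')^\omega$ is a finite union of sets $LL'^\omega$, where $L$
attains~$xy$ and the code $L'$ attains~$z$ for some $x\in s$ and $y,z\in\cl t$. Each pair $(xy,z)$ is good, so each of
these sets is won. Hence their union is won.
\end{proof}

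Assume the criterion of Theorem~\ref{thm:crit}. Apply (v) at stage~$1$ to the code~$A_1$, split into singletons. By (iv)
and (i), $A_1^\omega$ is won, so $R$ has a selector.

\subsection{Necessity}

Fix a selector defined by formulas of rank at most~$r$, where $r\ge1$. Passing to a multiple, we may assume $\pi\ge2^r$.
From now on, types are $r$-types, and so $e^{\pi+1}=e^\pi$.

For $1\le j\le k$, a \emph{$j$-type} is the type of a nonempty finite word over $A_1\times\dots\times A_j$. A
\emph{$j$-context} is a pair $(\lambda,\rho)$, where $\lambda$ is the type of a finite word over this alphabet and $\rho$
is the type of an infinite one. The type of the empty word is denoted~$1$. There is a single $0$-context.

Forgetting tracks projects types and contexts to lower levels, and respects products. We say that an object \emph{lies
over} its projections. In the expressions $\lambda e$ and~$e\rho$, the type $e$ is first projected to the level of the
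context. A context is \emph{stable} under~$e$ if $\lambda e=\lambda$ and $e\rho=\rho$.

By Fact~\ref{f:types}, a $j$-context determines the outputs of $f_1,\dots,f_j$ on any word $u$ placed in it. When $j=k$,
let $\val(c,u)\in M$ be the image under $h$ of the word $u$ together with its outputs in the context~$c$.

\begin{Def}
We define a relation $e\fo_cs$, read ``$e$ forces $s$ in~$c$''. At stage~$i$, it relates an $\lceil i/2\rceil$-type~$e$,
an $\lfloor i/2\rfloor$-context~$c$, and a value $s\in S_i$.
\begin{itemize}
\item At the final stage, $e\fo_cs$ if each element of $s$ is $\val(c,u)$ for some word $u$ of type~$e$.
\item At stage $2j-1$, $e\fo_cs$ if for each $j$-context $c'$ over $c$ there is $x\in s$ such that $e\fo_{c'}x$.
\item At stage $2j<2k$, $e\fo_cs$ if for each $x\in s$ there is a $(j+1)$-type $e'$ over $e$ such that $e'\fo_cx$.
\end{itemize}
\end{Def}

Consider a single input letter at stage~$i$. Together with the outputs determined by the context~$c$, it forms a letter
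$b\in C_i$, and its type forces $\mu_i(b)$ in~$c$. This follows by downward induction: at an existential stage take the
output determined by~$c'$, and at a universal stage extend the input letter as required by~$x$.

\begin{Lem}\label{lem:nec}
The following hold at every stage.
\begin{enumerate}
\item If $d\fo_{(\lambda,e\rho)}s$ and $e\fo_{(\lambda d,\rho)}t$, then $de\fo_{(\lambda,\rho)}st$.
\item If $c$ is stable under $e$ and $e\fo_cs$, then $e^\pi\fo_cs^\sharp$.
\item Let $\lambda$ and $\rho$ be the projections of $d$ and $e^\omega$ to the level of contexts. If $\lambda e=\lambda$,
$d\fo_{(1,\rho)}s$ and $e\fo_{(\lambda,\rho)}t$, then $(s,t)$ is good.
\end{enumerate}
\end{Lem}
\begin{proof}
We use downward induction. Notice that (i) has the following consequence: if $c$ is stable under $e$ and $e\fo_cs$, then
$e^n\fo_cs^n$ for all $n\ge1$. Also, the context $(\lambda,\rho)$ in (iii) is stable under~$e$.

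\emph{Final stage.} For words $u,v$ of types $d,e$, we have
\[\val((\lambda,\rho),uv)=\val((\lambda,e\rho),u)\cdot\val((\lambda d,\rho),v).\]
This gives (i). Item (ii) follows because $e^n=e^\pi$ for $n\ge\pi$.

For (iii), let $m_0\in s$ and $m_1,m_2,\ldots\in t$. Choose $u_0$ of type $d$ with $\val((1,\rho),u_0)=m_0$. For $n\ge1$,
choose $u_n$ of type $e$ with $\val((\lambda,\rho),u_n)=m_n$. In the input $u_0u_1\cdots$, each factor occurs in the
context used to choose it. The selector thus produces a word of $R$ whose factors have images $m_0,m_1,\dots$. Since $h$
saturates~$R$, the pair $(s,t)$ is good.

\emph{Existential stage.} For (i), let $(\lambda',\rho')$ lie over $(\lambda,\rho)$. Then $(\lambda',e\rho')$ lies over
$(\lambda,e\rho)$, and $(\lambda'd,\rho')$ lies over $(\lambda d,\rho)$. Apply the hypotheses to these contexts, and use
(i) at the next stage.

For (ii), let $(\lambda',\rho')$ lie over~$c$. Since $c$ is stable, so that $e^\pi\fo_cs^\pi$, there are $y,z\in s^\pi$ and
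$x\in s$ such that
\[e^\pi\fo_{(\lambda',e^\pi\rho')}y,\qquad e\fo_{(\lambda'e^\pi,e^\pi\rho')}x,\qquad e^\pi\fo_{(\lambda'e^\pi,\rho')}z.\]
Here all three contexts lie over~$c$. The middle one is stable under~$e$, so $e^\pi$ forces $x^\sharp$ in it. By (i) at the
next stage, $e^{3\pi}=e^\pi$ forces $yx^\sharp z\in s^\sharp$ in $(\lambda',\rho')$.

For (iii), put $\lambda'=de^\pi$ and $\rho'=e^\omega$. By (i), $\lambda'\fo_{(1,\rho)}st^\pi$. The contexts $(1,\rho')$ and
$(\lambda',\rho')$ lie over $(1,\rho)$ and $(\lambda,\rho)$, respectively. Hence there are $x\in st^\pi$ and $y\in t$ with
$\lambda'\fo_{(1,\rho')}x$ and $e\fo_{(\lambda',\rho')}y$. As $\lambda'e=\lambda'$, the pair $(x,y)$ is good by (iii) at
the next stage.

\emph{Universal stage.} For (i), multiply the witnessing types and use (i) at the next stage. Items (i) and (ii) at the
next stage also give, by induction on the construction of~$y$:
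\begin{quote}
$(*)$\quad If $c$ is stable under $e$ and $e\fo_cs$, then each $y\in\cl s$ is forced in $c$ by a type lying over a positive
power of~$e$.
\end{quote}

For (ii), write an element of $s^\sharp$ as $xyz$ with $x,z\in s^\pi$ and $y\in\cl s$. Both $x$ and $z$ are forced in $c$ by
types over~$e^\pi$, and $(*)$ supplies a type for~$y$. The product of these three types lies over $e^\pi$ and forces $xyz$
in~$c$.

For (iii), let $x\in s$ and $y,z\in\cl t$. Choose $d'$ over $d=\lambda$ with $d'\fo_{(1,\rho)}x$. By $(*)$, choose $e_y$ and
$e_z$ over powers of $e$ that force $y$ and $z$ in $(\lambda,\rho)$. Then $d'e_y$ lies over $\lambda$ and forces $xy$ in
$(1,\rho)$. Moreover, $\lambda e_z=\lambda$, and $e_z^\omega$ lies over~$\rho$. Hence $(xy,z)$ is good by (iii) at the next
stage.
\end{proof}

At stage~$1$ there is only one context, and it is stable under every type. Each $\mu_1(a)$ is forced in it by the type
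of~$a$. By (i) and (ii), every element of $\cl{\mu_1[A_1]}$ is forced by some type. By (iii), every pair of such elements
is good. This completes the proof of Theorem~\ref{thm:crit}.

\section{Upper bounds}\label{sec:ub}

\subsection{Chains of parameter sets}

Fix a formula $\varphi$ and a restriction whose sets form a chain. After intersecting them with the parameters
of~$\varphi$, we may assume that they occur among $P_1\subseteq\dots\subseteq P_k$, where $P_k$ contains all these
parameters. The unrestricted problem is the case $k=1$.

We use the standard tableau for $\PLTL$~\cite{lpz}. A \emph{state} is a truth assignment to the subformulas of $\varphi$
that respects the Boolean connectives and makes $\varphi$ true. Let $Q$ be the set of states. We may assume that it is
nonempty, since otherwise $\varphi$ is not unifiable. A pair $(q,q')$ is \emph{adjacent} if, for the relevant subformulas,
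\begin{align*}
q(\X\alpha)&=q'(\alpha),&q(\alpha\U\beta)&=q(\beta)\lor\bigl(q(\alpha)\land q'(\alpha\U\beta)\bigr),\\
q'(\Y\alpha)&=q(\alpha),&q'(\alpha\Si\beta)&=q'(\beta)\lor\bigl(q'(\alpha)\land q(\alpha\Si\beta)\bigr).
\end{align*}
A state $q$ is \emph{initial} if $q(\Y\alpha)=0$ and $q(\alpha\Si\beta)=q(\beta)$ for all such subformulas. Let $T$ be the
set of until-subformulas, and let $T_q$ consist of those $\alpha\U\beta\in T$ for which $q(\alpha\U\beta)\le q(\beta)$.

A sequence $q_0q_1\cdots$ gives the actual truth values in the model determined by its atoms iff $q_0$ is initial,
consecutive states are adjacent, and each element of $T$ belongs to infinitely many~$T_{q_i}$. We call such a sequence
\emph{correct}.

Let $A_j$ be the set of valuations of $P_j\setminus P_{j-1}$, where $P_0=\varnothing$. For $j<k$, let $B_j$ be the set of
valuations of the variables restricted to~$P_j$, and put $B_k=Q$. Let $R_\varphi$ consist of the words whose last track is
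correct and agrees with the other tracks on atoms.

\begin{Lem}\label{lem:red}
The formula $\varphi$ has a unifier respecting the restriction iff $R_\varphi$ has a selector. Moreover, $R_\varphi$ is
saturated by a morphism into a semigroup $M$ of size $2^{O(|\varphi|)}$ satisfying $m^2=m^3$.
\end{Lem}
\begin{proof}
Given a unifier~$\sigma$, let $f_j$ output the truth values of $\sigma(x)$ for $j<k$. Let $f_k$ output those of
$\sigma(\alpha)$ for all subformulas~$\alpha$. These maps form a selector by Fact~\ref{f:kamp}.

Conversely, given a selector, Fact~\ref{f:kamp} expresses the output for a variable $x$ restricted to $P_j$ by a temporal
formula $\sigma(x)$ in~$P_j$. Correctness of the last track makes $\sigma(\varphi)$ valid.

Let $M$ consist of a zero and all triples $(q,F,r)$ with $q,r\in Q$ and $F\subseteq T$. The product
$(q,F,r)(q',F',r')$ is $(q,F\cup F',r')$ if $(r,q')$ is adjacent, and zero otherwise. Map a letter with state $q$ to
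$(q,T_q,q)$ if its components agree on atoms, and to zero otherwise. The resulting morphism has the required properties.
\end{proof}

As $R_\varphi$ is effectively $\omega$-regular, Corollary~\ref{cor:dec} gives:

\begin{Thm}\label{thm:chain}
Given a formula and a restriction whose sets form a chain, it is decidable whether the formula has a unifier respecting the
restriction.\qed
\end{Thm}

Consider the equational theory consisting of the identities $\alpha=\beta$ such that $\alpha\eq\beta$ is valid.
Theorem~\ref{thm:chain} decides its unification problem with linear constant restrictions. Baader and Schulz~\cite{bs}
proved that for a nontrivial equational theory, decidability of this problem is equivalent to each of the two assertions
below.

\begin{Cor}\label{cor:pos}
Unification modulo $\PLTL$ in the presence of free function symbols is decidable. The positive first-order theory of the
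corresponding variety is decidable.\qed
\end{Cor}

\subsection{Unrestricted parameters}

When $k=1$, the closure in Theorem~\ref{thm:crit} may have doubly exponential size. We search it without storing it, by
bounding the nesting of loops. The counting argument is adapted from the limitedness problem for distance
automata~\cite{leung,kir}.

\begin{Thm}\label{thm:ub}
Unifiability and admissibility with parameters in $\PLTL$ are in $\EXPSPACE$.
\end{Thm}
\begin{proof}
By Lemma~\ref{lem:adm}, it suffices to consider unifiability. Use Lemma~\ref{lem:red} with $k=1$. Since
$\{m\}^\sharp=\{m^2\}$, every element of $\cl{\mu_1[A_1]}$ is a set of singletons. We identify it with a subset of~$M$, so
that
\[s^\sharp=s^\pi\,\{m^2:m\in s\}\,s^\pi.\]

Let $G_0$ be the semigroup generated by $\mu_1[A_1]$, and let $G_{d+1}$ be the semigroup generated by
$G_d\cup\{s^\sharp:s\in G_d\}$.

\begin{Cl}\label{cl:depth}
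$G_{|M|}=\cl{\mu_1[A_1]}$.
\end{Cl}
\begin{proof}
Adjoin a new identity element to~$M$, and write $x\to_sy$ if $y\in xs$. This represents subsets of $M$ faithfully by
relations, and products by composition.

For an idempotent subset~$e$, the relation $\to_e$ is transitive. Its \emph{classes} are the classes of mutual
reachability among points $x$ with $x\to_ex$. Their number $c(e)$ is at most~$|M|$. If $x\to_ey$, then $e=e^n$ and the
pigeonhole principle give a point $z$ with $x\to_ez\to_ez\to_ey$. We need two observations.

First, if $e$ and $f=aeb$ are idempotent, where $a$ and $b$ may be absent, then $c(f)\le c(e)$. Indeed, choose a
representative $x$ of each class of~$f$, and a point $z_x$ with $x\to_{ae}z_x\to_ez_x\to_{eb}x$. If $z_x$ and $z_y$ are in
the same class of~$e$, then $x\to_fy\to_fx$, and so $x=y$.

Second, $s^\sharp$ is idempotent, and either $s^\sharp=s^\pi$ or $c(s^\sharp)<c(s^\pi)$. Put $e=s^\pi$ and
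$l=\{m^2:m\in s\}$. The elements of $l$ are idempotents belonging to~$e$. Thus $s^\sharp=ele$ is an idempotent subset
of~$e$. Since $es^\sharp=s^\sharp=s^\sharp e$, each class of $s^\sharp$ is a whole class of~$e$. If all classes of $e$ occur
in this way, then $x\to_ey$ implies $x\to_ez\to_{s^\sharp}z\to_ey$ for some~$z$. In that case $s^\sharp=e$.

We now show by induction on $d$ that if $s\in G_d$ and $s^\sharp\notin G_d$, then $c(s^\sharp)<|M|-d$. As $s^\pi\in G_d$,
the second observation gives $c(s^\sharp)<c(s^\pi)$. This settles $d=0$. If $d>0$, then $s\notin G_{d-1}$. Hence $s$ has a
factor $t^\sharp\notin G_{d-1}$ with $t\in G_{d-1}$. The first observation and the induction hypothesis give
$c(s^\pi)\le c(t^\sharp)\le|M|-d$.

For $d=|M|$ the inequality is impossible, so $G_{|M|}$ is closed under loops.
\end{proof}

The set $s^\pi$ is the unique idempotent power of~$s$. It can be found in space polynomial in $|M|$ by computing successive
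powers, and so can~$s^\sharp$.

To generate an element of $G_d$ nondeterministically, keep a running product and repeatedly multiply it by a new factor. For
$d=0$, the factor is some $\mu_1(a)$. For $d>0$, it is a recursively generated element of $G_{d-1}$, or the loop of one.
Each level of recursion stores a bounded number of subsets of~$M$. By Claim~\ref{cl:depth}, we can thus generate any
$s,t\in\cl{\mu_1[A_1]}$ in space $2^{O(|\varphi|)}$.

The pair $(s,t)$ is good iff there are $(q,F,r)\in st^\pi$ and $(q',T,r')\in t$ such that $q$ is initial, and both $(r,q')$
and $(r',q')$ are adjacent. This can be tested in the same space. Hence non-unifiability is decidable in nondeterministic
exponential space, and Savitch's theorem finishes the proof.
\end{proof}

\section{Lower bounds}\label{sec:lb}

\subsection{Exponential space with one parameter}

As in \cite[Thm.~5.6]{j2}, the parameter supplies a large table and the variable points into it. Here the table is a
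purported computation. Its encoding is of the kind used by Sistla, Vardi and Wolper~\cite{svw} for quantified temporal
logic.

\begin{Thm}\label{thm:lb}
Unifiability in $\PLTL$ is $\EXPSPACE$-hard for formulas with one parameter and one variable.
\end{Thm}
\begin{proof}
Fix a deterministic one-tape machine working in exponential space, which repeats its last configuration once it halts. Given
an input~$w$, choose $n$ polynomial in $|w|$ so that configurations fit into $2^n-1$ cells.

Write the computation as a sequence $\gamma_0\gamma_1\cdots$ over a fixed alphabet~$\Gamma$, with a separator before each
configuration. It is determined by its prefix $\gamma_0\cdots\gamma_{2^n}$ and a recurrence
\begin{equation}\label{eq:rec}
\gamma_{i+2^n+1}=\delta(\gamma_i,\gamma_{i+1},\gamma_{i+2}),
\end{equation}
where $\delta\colon\Gamma^3\to\Gamma$ is fixed. The machine accepts iff the sequence contains an accepting symbol.

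Divide the values of a parameter $p$ into blocks $110\,d_0\,0\,d_1\,0\cdots d_{m-1}\,0$, where $m=n+|\Gamma|$. The formula
$\beta=p\land\X p$ holds exactly at the beginnings of blocks, and $\N=\X^{2m+3}$ moves to the next block. The data bit $d_j$
is read by $\X^{2j+3}p$. Denote the first $n$ of these formulas by~$\alpha_j$; they give an \emph{address}. Denote the others
by $\chi_g$ for $g\in\Gamma$; they give a \emph{symbol}.

Call a word \emph{well formed} if it is a sequence of blocks with the following properties:
\begin{itemize}
\item block $i$ has address $i\bmod2^n$ and exactly one symbol~$\gamma_i$;
\item the prefix $\gamma_0\cdots\gamma_{2^n}$ is that of the computation on~$w$;
\item no $\gamma_i$ is accepting.
\end{itemize}
A formula $\theta$ of polynomial size expresses this at position~$0$. Addresses are incremented by requiring
$\N\alpha_j\eq\neg(\alpha_j\eq\bigwedge_{l<j}\alpha_l)$ at the beginning of each block. The blanks in the first
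configuration are prescribed by an until-formula ending at the next block with address~$0$.

Put $\eta=\beta\land\bigwedge_{j<n}\bigl(\alpha_j\eq\op P(x\land\alpha_j)\bigr)$, and
\begin{align*}
\varepsilon&=\bigvee_{a,b,c\in\Gamma}\Bigl(\beta\land\chi_a\land\N\chi_b\land\N\N\chi_c\land
 \X\bigl(\neg\eta\U(\eta\land\N\neg\chi_{\delta(a,b,c)})\bigr)\Bigr),\\
\xi_w&=\neg\Y\top\land\theta\to\G(x\to\X\G\neg x)\land\F(x\land\varepsilon).
\end{align*}
The formula $\xi_w$ is computable in polynomial time.

Consider a well-formed word in which $x$ holds only at the beginning of block~$i$. The first later position satisfying $\eta$
is the beginning of block $i+2^n$. Hence, on well-formed words, the consequent of $\xi_w$ holds at~$0$ iff $x$ marks exactly
one position, and this position begins a block at which \eqref{eq:rec} fails.

If the machine accepts~$w$, every well-formed word violates~\eqref{eq:rec}. The beginning of the first violating block is
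first-order definable. By Fact~\ref{f:kamp}, a temporal formula in $p$ defines it, and this formula unifies~$\xi_w$. If the
machine does not accept~$w$, its computation gives a well-formed word without violations. No valuation of $x$ makes $\xi_w$
true at position $0$ of this word.
\end{proof}

A formula $\varphi$ is unifiable iff the rule $\varphi/\bot$ is not admissible. Together with Theorem~\ref{thm:ub}, this
gives:

\begin{Cor}\label{cor:compl}
Unifiability and admissibility with parameters in $\PLTL$ are $\EXPSPACE$-complete. This remains true for formulas and rules
with one parameter and one variable.\qed
\end{Cor}

\subsection{Forks}

Two incomparable sets of parameters behave like the prongs of the fork in \cite[Thm.~5.3]{j2}. Each variable sees only one
prong, so its values form a table indexed by the contents of that prong. Over $\omega$ there are infinitely many indices. The
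same phenomenon makes distributed synthesis undecidable~\cite{pr}.

\begin{Thm}\label{thm:fork}
Let $P$ and $P'$ be incomparable finite sets of parameters. It is undecidable whether a formula with two variables $x,y$ has a
unifier respecting $D(x)=P$ and $D(y)=P'$.
\end{Thm}
\begin{proof}
We reduce from the undecidable problem of whether a two-counter machine reaches only finitely many configurations from its
initial configuration $(u_0,0,0)$; see~\cite{min}. Let $V$ be its set of states. Choose $p\in P\setminus P'$ and
$q\in P'\setminus P$.

A parameter \emph{encodes} $(i,j)$ if it holds exactly at positions $i$ and $i+j+1$. We read the values of a variable at
positions $0,\dots,|V|$ as an \emph{entry} $(Z,e)$, where $Z\subseteq V$ and $e\in\{0,1\}$.

Let $\xi$ express the following. If $p$ and $q$ encode $(i,j)$ and $(i',j')$, and the entries of $x$ and $y$ are $(Z,e)$ and
$(Z',e')$, then:
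\begin{enumerate}
\item if $(i,j)=(i',j')$, then $(Z,e)=(Z',e')$;
\item if $(i,j)=(0,0)$, then $u_0\in Z$;
\item if $u\in Z$ and the machine has a step from $(u,i,j)$ to $(u',i',j')$, then $u'\in Z'$;
\item if $Z\ne\varnothing$ and $(i',j')$ is $(i+1,j)$ or $(i,j+1)$, then $(Z,e)\ne(Z',e')$.
\end{enumerate}
These conditions involve only bounded distances between marked positions, and tests for $i=0$ and $j=0$. They are therefore
first-order, and we can compute $\xi$ by Fact~\ref{f:kamp}.

Suppose that $\sigma$ unifies $\xi$ and respects the restriction. We may assume that $\sigma(x)$ contains only~$p$ and that
$\sigma(y)$ contains only~$q$. Each of them defines a table of entries indexed by~$\omega^2$. By (i), the two tables are the
same; write it as $(Z_{ij},e_{ij})$. By (ii) and (iii), $u\in Z_{ij}$ for every reachable configuration $(u,i,j)$.

Each bit of an entry is given by a first-order sentence about the parameter. By Fact~\ref{f:types}, there is $c$ such that the
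entry at $(i,j)$ equals the one at $(i+1,j)$ whenever $i\ge c$, and the one at $(i,j+1)$ whenever $j\ge c$. By (iv),
$Z_{ij}=\varnothing$ in both cases. Thus, only finitely many configurations are reachable.

Conversely, suppose that finitely many configurations are reachable. Let $Z_{ij}$ be the set of $u$ such that $(u,i,j)$ is
reachable. Put $e_{ij}=(i+j)\bmod2$ if $Z_{ij}\ne\varnothing$, and $e_{ij}=0$ otherwise. This table satisfies (i)--(iv), and
all but finitely many of its entries are $(\varnothing,0)$. It is therefore first-order definable, and Fact~\ref{f:kamp} turns
it into the required formulas $\sigma(x)$ and~$\sigma(y)$.
\end{proof}

\begin{Cor}
Let $\mathcal D$ be a finite family of finite sets of parameters. Unifiability in $\PLTL$ under restrictions with values in
$\mathcal D$ is decidable iff $\mathcal D$ is a chain.
\end{Cor}
\begin{proof}
By Theorems \ref{thm:chain} and~\ref{thm:fork}.
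\end{proof}

\section{Conclusion}\label{sec:concl}

Unifiability with parameters in temporal logic with past is governed by one kind of obstruction. The opponent repeats a stretch
of input until our formulas lose count, and may nest such repetitions. Theorem~\ref{thm:crit} shows that if we can answer all
inputs built in this way, we can answer all inputs by formulas. The argument survives any number of alternations between
parameters and variables, whereas a single fork makes the problem undecidable.

We have determined the exact complexity only for unrestricted parameters. With longer chains, each new set adds two powerset
constructions to our algorithm, and we have no matching lower bounds.

The main remaining question is decidability for $\mathbf{LTL}$ without past operators. Our criterion is necessary there, but it
is not sufficient: $\X x\eq p$ is unified by~$\Y p$ and has no unifier in the future language. In Lemma~\ref{lem:suff}, the
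choice of an option for a factor depends on the input on both sides of it. A future formula sees only one side, so an algorithm
for that language would have to account for choices made without this information.

\end{document}
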